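\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{main}{Main Theorem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\p}{\partial}
\newcommand{\from}{\colon}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\maps}{\operatorname{Maps}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Cr}{\operatorname{Cr}}

\begin{document}

\title[Minimal cuts and Nielsen Realization]{Minimal cuts and Nielsen
Realization for locally finite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


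\begin{abstract}
Algom-Kfir and Bestvina showed that every compact group of proper homotopy
classes of proper homotopy equivalences of a locally finite graph is
realized by automorphisms of a properly homotopy equivalent graph. We give
a short proof. The realizing graph is read off from the clopen partitions
of the ends of the universal cover that minimize a weighted count of
crossings. The argument does not distinguish between trees, core graphs and
mixed graphs, and it does not use Nielsen Realization in finite rank.
\end{abstract}

\maketitle

\section{Introduction}

Every finite subgroup of $\Out(F_n)$ comes from a group of symmetries of a
finite graph of rank $n$. Algom-Kfir and Bestvina \cite{AB} extended this
theorem to infinite graphs, with the following group in the role of
$\Out(F_n)$.

\begin{defn}
For a connected locally finite graph $X$, the group $\maps(X)$ consists of
the proper homotopy classes of proper maps $X\to X$ that have a proper
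homotopy inverse.
\end{defn}

This is a topological group; its topology is recalled in Section
\ref{s:topology}. The purpose of this paper is to give a simpler proof of
their theorem.

\begin{main}[Algom-Kfir--Bestvina]
Suppose $X$ is a connected locally finite graph and $H<\maps(X)$ is compact.
There are a locally finite graph $Y$, a proper homotopy equivalence
$f\from X\to Y$, and an action $\rho$ of $H$ on $Y$ by simplicial
automorphisms such that $\rho(h)f$ is properly homotopic to $fh$ for all
$h\in H$.
\end{main}

In other words, $\rho(h)$ represents the image of $h$ under the isomorphism
$\maps(X)\cong\maps(Y)$ induced by $f$. In particular $\rho$ is faithful.

For finite $X$ the theorem is due to Culler, Khramtsov and Zimmermann
\cite{culler,khramtsov,zimmermann}, who obtain it from an action of the
extension of $F_n$ by $H$ on a tree. There are later proofs by
dismantlability \cite{HOP} and by collapsing cube complexes \cite{HT}. For
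infinite $X$ the only proof we know of is the one in \cite{AB}. It starts
from the classification of locally finite graphs \cite{admq} and a study of
the kernel of $\maps(X)\to\Out(\pi_1(X))$. Core graphs are then handled by
constructing an invariant tree of free factors, folding it, and applying
both the finite rank theorem and its relative version, due to
Hensel--Kielak \cite{HK}. Trees and general graphs each need a further
argument.

We use none of these results. Apart from the basic properties of covering
spaces and ends, the one fact we quote is the elementary correspondence
between nested families of sets and trees (Theorem \ref{dunwoody}).

Our method comes from the theory of structure trees \cite{DD}. Breaking ties
between minimal cuts by counting the minimal cuts they cross is an idea of
Dunwoody and Kr\"on \cite{DK,kron}. The version in which one minimizes
separately for each pair of ends appears in Diekert--Weiss \cite{DW} and
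Dunwoody \cite{networks}. Lemma \ref{corners} and Proposition \ref{nested}
are these known arguments, and we include their proofs. In those papers the
finiteness needed to get a tree comes from a bound on the size of the cuts,
cf.\ \cite[Proposition 4.1]{TW}. We have no such bound, since $H$ may
distort $X$ more and more as one moves towards infinity. The new ingredient
is a choice of weights that keeps minimal cuts from accumulating
(Proposition \ref{key}).

\medskip

{\bf Plan of the paper.} Let $T$ be the universal cover of $X$ and $F$ the
deck group. In Section \ref{s:ends} we translate proper homotopy
equivalences into homeomorphisms of the space of ends $\p T$. The lifts of
the elements of $H$ then form a group $G$ with $F<G<\Homeo(\p T)$. In
Section \ref{s:topology} we show that each $G$-orbit of clopen sets is a
finite union of $F$-orbits. This is our only use of compactness of $H$.

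Section \ref{s:cuts} contains the main argument. The cost of a clopen set is
a weighted count of the $G$-translates of edges of $T$ that it crosses. For
each pair of ends we keep the cheapest clopen sets separating them. After
ties are broken these sets are nested. In Section \ref{s:proof} they become
the edges of a $G$-tree. Replacing some of its vertices by rays gives a
locally finite tree with the same ends as $T$, and $Y$ is its quotient by
$F$.

\section{Relationship with the ends of the universal cover}\label{s:ends}

Graphs are connected, may have loops and multiple edges, and have edges of
length 1. Subdividing twice turns graph automorphisms into simplicial ones,
so we do not distinguish between the two. For a locally finite graph $X$ we
write $\hat X=X\cup\p X$ for the end compactification. A map between locally
finite graphs is proper if and only if it extends continuously to the
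compactifications, taking ends to ends. Properly homotopic maps agree on
ends.

Removing the interior of an edge $e$ from a locally finite tree $T$ leaves
two {\it half-trees}. Their sets of ends are the two {\it sides} of $e$.
These are complementary clopen subsets of $\p T$. The sets $U\cup\p U$, with
$U$ a half-tree and $x\in\p U$, form a neighborhood basis of an end $x$ in
$\hat T$.

Let $p\from T\to X$ be the universal cover, with deck group $F$. If $T$ has
at most two ends, then $X$ properly deformation retracts to a point, a ray,
a line or a circle. The group $\maps(X)$ is trivial in the first two cases
and is $\Z/2\Z$, realized by a reflection, in the last two. So
{\it from now on $T$ has at least three ends.} An element of $F$ fixing
three ends fixes the center of the tripod they span and is therefore
trivial. Thus we may regard $F$ as a subgroup of $\Homeo(\p T)$.

The union $T_0$ of all lines in $T$ is an $F$-invariant subtree with finite
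complementary components. The nearest point projection $T\to T_0$ is
equivariant, proper, and the identity on ends. Call a vertex of valence at
least 3 in $T_0$ a {\it branch point}. Then $T_0$ is a union of segments
joining consecutive branch points and of {\it spikes}, that is, rays that
start at a branch point and contain no other. Regarding each of the segments
as a single edge, we get the {\it reduced form} of $T$.

Let $q\from T'\to Y$ be the universal cover of a second locally finite
graph, with deck group $F'$. If $f\from X\to Y$ is an isomorphism on
$\pi_1$, a lift $\tilde f$ satisfies $\tilde f\gamma=\alpha(\gamma)\tilde f$
for an isomorphism $\alpha\from F\to F'$. In particular, $\tilde f$ maps
each fiber of $p$ bijectively to a fiber of $q$.

\begin{lemma}\label{lift}
Such a map $f$ is proper if and only if $\tilde f$ is proper. The same holds
for homotopies between such maps.
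\end{lemma}

\begin{proof}
For compact $C\subset T'$ we have $f^{-1}(q(C))=p(\tilde f^{-1}(C))$, so $f$
is proper if $\tilde f$ is. If $f$ is proper, write $f^{-1}(q(C))=p(D)$ with
$D$ compact. Then $\tilde f^{-1}(C)$ is covered by the translates $\gamma D$
for which $\alpha(\gamma)\tilde f(D)$ meets $C$, and there are finitely many
of these. For homotopies replace $X$ by $X\times[0,1]$.
\end{proof}

\begin{prop}\label{dictionary}
\leavevmode
\begin{enumerate}[(i)]
\item A lift of a proper homotopy equivalence $f\from X\to Y$ induces a
  homeomorphism $\phi\from\p T\to\p T'$ with $\phi F\phi^{-1}=F'$. The coset
  $\phi F$ depends only on the proper homotopy class of $f$.
\item Let $f_0,f_1\from X\to Y$ be proper maps that are isomorphisms on
  $\pi_1$. If they have lifts inducing the same homeomorphism
  $\p T\to\p T'$, then they are properly homotopic.
\item Every homeomorphism $\phi\from\p T\to\p T'$ with $\phi F\phi^{-1}=F'$
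  is induced by a lift of a proper homotopy equivalence $X\to Y$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Apply Lemma \ref{lift} to $f$, to a proper homotopy inverse, and to the
homotopies involved.

(ii) Since $F'$ acts faithfully on $\p T'$, the two lifts are equivariant
for the same isomorphism $F\to F'$. So the homotopy that moves
$\tilde f_0(z)$ to $\tilde f_1(z)$ along the geodesic at constant speed
descends to a homotopy from $f_0$ to $f_1$. If $z_n$ converges to an end of
$T$, then $\tilde f_0(z_n)$ and $\tilde f_1(z_n)$ converge to the same end
of $T'$. So do the geodesics between them, because half-trees are convex.
Hence the homotopy is proper upstairs, and by Lemma \ref{lift} also
downstairs.

(iii) We first construct an equivariant proper map $u\from T\to T'$ inducing
$\phi$. For this we may replace $T$ by its reduced form. For each branch
point $b$ choose, $F$-equivariantly, three ends lying in distinct directions
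from $b$. Let $u(b)$ be the center of the tripod spanned by their
$\phi$-images. Extend $u$ linearly over the edges between branch points.
Send a spike from $b$ to an end $x$ isometrically to the ray from $u(b)$ to
$\phi(x)$.

We check that $u\cup\phi$ is continuous at each $x\in\p T$. This is clear if
$x$ is the end of a spike. Otherwise let $U\subset T'$ be a half-tree with
$\phi(x)\in\p U$. There is a half-tree $V\subset T$, rooted at a branch
point, with $x\in\p V$ and $\phi(\p V)\subset\p U$. If $b\in V$ is a branch
point, at least two of its three chosen ends lie in $\p V$, so $u(b)\in U$.
By convexity $u(V)\subset U$.

Thus $u$ is proper and descends to a proper map $X\to Y$ which is an
isomorphism on $\pi_1$. In the same way $\phi^{-1}$ gives a map $Y\to X$. By
(ii) both compositions are properly homotopic to the identity.
\end{proof}

\section{Topology}\label{s:topology}

Give the set of proper homotopy equivalences of $X$ the topology of uniform
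convergence of their extensions to $\hat X$. In \cite{AB}, $\maps(X)$ is
topologized as a quotient of the space of pairs of mutually inverse proper
homotopy equivalences. We need only the following immediate consequence of
that definition: a subset of $\maps(X)$ is open if the set of all
representatives of its elements is open.

\begin{defn}
A {\it cut} is a clopen set $A\subset\p T$ other than $\emptyset$ and
$\p T$. Its complement is denoted $A^*$. We say that $A$ {\it splits} a set
if that set meets both $A$ and $A^*$. A finite subtree $M\subset T$
{\it carries} $A$ if $A$ does not split the set of ends of any component of
$T\smallsetminus M$.
\end{defn}

By compactness of $\p T$ every cut is carried by a large ball. A given
finite subtree carries only finitely many cuts. In particular, the set of
cuts is countable.

\begin{lemma}\label{locconst}
For each cut $A$, the $F$-orbit of the cut $\tilde f^{-1}(A)$ is a locally
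constant function of $[f]\in\maps(X)$.
\end{lemma}

\begin{proof}
By Proposition \ref{dictionary}(i) the orbit depends only on $[f]$. Fix $f$
and a lift $\tilde f$. Let $M$ carry $A$, let $M^+$ be its closed
1-neighborhood, and let $L$ be a finite subtree containing
$\tilde f^{-1}(M^+)$. Then $f(X\smallsetminus p(L))$ misses $p(M^+)$, which
is a neighborhood of $p(M)$ in $\hat X$. So any proper homotopy equivalence
$f'$ sufficiently close to $f$ satisfies:
\begin{enumerate}[(a)]
\item $f'(X\smallsetminus p(L))$ misses $p(M)$, and
\item on $p(L)$ the maps $f$ and $f'$ are less than $\frac14$ apart in the
  path metric.
\end{enumerate}
As $L$ is connected, some lift $\tilde f'$ is within $\frac14$ of $\tilde f$
on $L$. It suffices to show that $\tilde f$ and $\tilde f'$ pull $A$ back to
the same cut.

Suppose $\tilde f'(z)\in M$. By (a) and (b), there is a point $z'$ in the
fiber of $z$ with $\tilde f(z')$ within $\frac14$ of $\tilde f'(z)$. Then
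$\tilde f(z')\in M^+$, so $z'\in L$. Hence $\tilde f'(z')$ and
$\tilde f'(z)$ are within $\frac12$ of each other. They lie in one fiber, so
they are equal, and therefore $z=z'\in L$.

It follows that both $\tilde f$ and $\tilde f'$ map each component $C$ of
$T\smallsetminus L$ into $T\smallsetminus M$. At the point where $C$ is
attached to $L$ the two maps are within $\frac14$, and the value of
$\tilde f$ is at distance at least 1 from $M$. So they map $C$ into the same
component of $T\smallsetminus M$. Thus the two images of an end of $C$ are
both in $A$ or both in $A^*$.
\end{proof}

Now let $H<\maps(X)$ be compact, and let $G<\Homeo(\p T)$ consist of the
homeomorphisms induced by lifts of representatives of elements of $H$. By
Proposition \ref{dictionary}(i), $F$ is a normal subgroup of $G$ and lifting
defines a homomorphism $H\to G/F$. A locally constant function on $H$ takes
finitely many values, so we have:

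\begin{cor}\label{finite}
Every $G$-orbit of cuts is a finite union of $F$-orbits.\qed
\end{cor}

\section{A nested family of cuts}\label{s:cuts}

Corollary \ref{finite} involves only the action on $\p T$. So in this
section we may replace $T$ by its reduced form and $X$ by the quotient of
that tree by $F$. The sides of each edge are now cuts. Two distinct edges
have the same pair of sides only if they lie on a spike, in which case one
of the sides is a single point.

\subsection{Crossing}

The {\it corners} of two cuts $A,B$ are the sets $A\cap B$, $A^*\cap B^*$,
$A\cap B^*$ and $A^*\cap B$. The first two are {\it opposite}, as are the
last two. The cuts {\it cross} if all corners are nonempty, i.e.\ if $A$
splits both $B$ and $B^*$. Otherwise they are {\it nested}. We put $[A,B]=1$
if they cross and $[A,B]=0$ if not.

A cut {\it crosses an edge} of $T$ if it splits both sides of that edge. Let
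$\Cr(A)$ be the union of the edges crossed by $A$. A family of cuts is
{\it locally finite} if each edge of $T$ is crossed by only finitely many of
its members.

\begin{lemma}\label{crossing}
\leavevmode
\begin{enumerate}[(i)]
\item $\Cr(A)$ is either empty or a finite subtree that carries $A$.
\item Every $G$-orbit of cuts is locally finite.
\item A cut crosses only finitely many members of a locally finite family.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Any subtree carrying $A$ contains $\Cr(A)$, so $\Cr(A)$ is finite. If an
edge lies between two crossed edges, each of its sides contains a side of
one of them, so it is crossed too. If an edge has exactly one endpoint in
$\Cr(A)$, the side facing $\Cr(A)$ is split by $A$ for the same reason.
Hence its other side is not split.

(ii) For $\gamma\in F$, the cut $\gamma A$ crosses $e$ only if
$\gamma^{-1}e\subset\Cr(A)$. This holds for finitely many $\gamma$, since
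$F$ acts freely. Now use Corollary \ref{finite}.

(iii) Let $M$ carry the given cut $D$. Let $e_1,\dots,e_k$ be the edges
leaving $M$, and let $D_i$ be the side of $e_i$ facing away from $M$. Each
$D_i^*$ contains $D$ or $D^*$, so it is split by any cut $A$ that crosses
$D$. Such an $A$ therefore either crosses some $e_i$, or splits no $D_i$ and
is one of the finitely many cuts carried by $M$.
\end{proof}

The next lemma is taken from \cite[Section 3]{kron}.

\begin{lemma}\label{corners}
Suppose $A$ and $B$ cross, and let $P,Q$ be opposite corners. Then for every
cut $S$
\[ [S,P]+[S,Q]\leq[S,A]+[S,B]. \]
\end{lemma}

\begin{proof}
Say $P=A\cap B$ and $Q=A^*\cap B^*$. If $S$ crosses both $P$ and $Q$, then
each of $S,S^*$ meets both $P$ and $Q$, so $S$ crosses both $A$ and $B$. By
symmetry it remains to rule out that $S$ crosses $P$ but neither $A$ nor
$B$. In that case $S$ and $S^*$ both meet $P$, so one of them is contained
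in $A$ and one of them is contained in $B$. If it is the same one, it is
contained in $P$ and $S$ does not cross $P$. If not, $A\cup B=\p T$ and $Q$
is empty. Either way we have a contradiction.
\end{proof}

\subsection{Weights}

For an edge $\eps$ of $X$, let $\cS_\eps$ be the set of all $G$-translates
of sides of lifts of $\eps$. Given weights $w(\eps)\in\{1,2,\dots\}$, define
the {\it cost} of a cut $A$ by
\[ c(A)=\sum_\eps w(\eps)\sum_{S\in\cS_\eps}[S,A]. \]
Each inner sum is finite by Lemma \ref{crossing}, as $\cS_\eps$ consists of
at most two $G$-orbits. It vanishes unless $\eps$ lies in
$\bigcup_{g\in G}p(\Cr(gA))$, which is a finite subgraph by Corollary
\ref{finite}. So $c(A)$ is a nonnegative integer. It is invariant under $G$
and under complementation. Edges on spikes are never crossed, so distinct
crossed edges have distinct pairs of sides, and
\begin{equation}\label{size}
\Cr(A)\text{ has at most $c(A)$ edges.}
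\end{equation}

We now choose the weights. Say that two edges $\eps,\eps'$ of $X$
{\it interact} if a member of $\cS_\eps$ crosses a member of $\cS_{\eps'}$.
The preceding paragraph, applied to a side of a lift of $\eps'$, shows that
$\eps'$ interacts with only finitely many edges. Fix a base vertex in $X$,
and let the {\it height} of a vertex of $X$ be its distance from the base
vertex. Heights in $T$ are pulled back by $p$. Choose integers
$0<r_1<r_2<\cdots$ inductively so that the finite sets
\[ E_n=\{\text{edges of $X$ joining heights $r_n$ and $r_n+1$}\} \]
have the following property: if $m\neq n$, no edge of $E_m$ interacts with
an edge of $E_n$. (The $E_n$ are allowed to be empty.)

Call the edges of $E_1,E_3,E_5,\dots$ {\it heavy}, and give all other edges
weight 1. Let $n$ be odd and let $B$ be a side of an edge lying over
$E_{n+1}$. Heavy edges contribute nothing to $c(B)$, so this number is
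already determined. For fixed $n$ there are finitely many such $B$ modulo
$F$. We can therefore choose the weights on each such $E_n$ so that
\begin{equation}\label{heavy}
w(\eps)>c(B)\quad\text{for $n$ odd, $\eps\in E_n$, and $B$ a side of an edge
over $E_{n+1}$.}
\end{equation}

\subsection{Minimal cuts}

A cut {\it separates} two ends if it contains exactly one of them. It is
{\it minimal} if, for some pair of distinct ends, it has the least cost
among all cuts separating that pair.

\begin{prop}\label{key}
The family of minimal cuts is locally finite.
\end{prop}

\begin{proof}
Fix an edge $e_0$ of $T$, and an odd $n$ such that both endpoints of $e_0$
have height at most $r_n$. Let $A$ be a cut that crosses $e_0$ and is
minimal for the ends $x\in A$ and $y\in A^*$. Let $\ell$ be the line from
$x$ to $y$. We claim that $\ell$ has a vertex of height at most $r_{n+1}$.

Suppose not. Consider the geodesic that begins with the edge $e_0$ and runs
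to the nearest point of $\ell$. It contains an edge $e_1$ over $E_n$ and,
further along, an edge $e_2$ over $E_{n+1}$. Every edge of this geodesic is
crossed by $A$, since its front side contains $x$ and $y$ and its back side
contains a side of $e_0$. Let $B$ be the front side of $e_2$. Then $A$
crosses $B$, and the corner $A\cap B$ still separates $x$ and $y$. By Lemma
\ref{corners},
\[ [S,A\cap B]\leq[S,A]+[S,B] \]
for all $S$. This inequality is strict when $S$ is the front side of $e_1$,
which crosses $A$ but contains $A\cap B$. Summing with weights and using
\eqref{heavy}, we get
\[ c(A\cap B)\leq c(A)+c(B)-w(p(e_1))<c(A). \]
This contradicts minimality and proves the claim.

So $\ell$ contains an edge with an endpoint of height at most $r_{n+1}$.
There are finitely many such edges of $T$ modulo $F$; let $N$ be the largest
cost of a side of one of them. A side of any edge of $\ell$ separates $x$
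and $y$, so $c(A)\leq N$. By \eqref{size} and Lemma \ref{crossing}(i), $A$
is carried by a subtree that contains $e_0$ and has at most $N$ edges. Since
$N$ depends only on $n$, there are finitely many possibilities for $A$.
\end{proof}

For any cut $A$, let $m(A)$ be the number of minimal cuts that cross $A$. It
is finite by Proposition \ref{key} and Lemma \ref{crossing}(iii). Put
\[ \|A\|=(c(A),m(A))\in\N^2, \]
where $\N^2$ is ordered lexicographically. This is a well-ordering
compatible with addition. Call $A$ {\it optimal} if, for some pair of
distinct ends, it minimizes $\|A\|$ among all cuts separating that pair. Let
$\cE$ be the family of optimal cuts. It is $G$-invariant and closed under
complementation, and any two ends are separated by one of its members.
Optimal cuts are minimal, so $\cE$ is locally finite.

\begin{prop}\label{nested}
Any two optimal cuts are nested.
\end{prop}

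\begin{proof}
Suppose $A,B\in\cE$ cross, with $\|A\|\leq\|B\|$. For opposite corners
$P,Q$, summing Lemma \ref{corners} over $S$ gives
\[ c(P)+c(Q)\leq c(A)+c(B)\qquad\text{and}\qquad m(P)+m(Q)<m(A)+m(B). \]
The second inequality is strict because the minimal cut $S=A$ crosses $B$
and no corner. Hence
\begin{equation}\label{strict}
\|P\|+\|Q\|<\|A\|+\|B\|.
\end{equation}
Let $B$ be optimal for $x,y$, and let $P_x,P_y$ be the corners containing
these ends. Each of them separates $x$ and $y$, so
$\|P_x\|,\|P_y\|\geq\|B\|$. By \eqref{strict} they are not opposite. As one
lies in $B$ and the other in $B^*$, their union is $A$ or $A^*$, say $A$.
One of the two ends for which $A$ is optimal lies in $A^*$, and the corner
$Q$ containing it satisfies $\|Q\|\geq\|A\|$. But $Q$ is opposite to $P_x$
or to $P_y$, contradicting \eqref{strict}.
\end{proof}

\section{Proof of Main Theorem}\label{s:proof}

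We turn $\cE$ into a tree using the following standard construction.

\begin{thm}[{\cite[Section 2]{dunwoody}, see also \cite[Chapter II.1]{DD}}]
\label{dunwoody}
Let $\cE$ be a nonempty family of pairwise nested, nonempty proper subsets
of a set, closed under complementation. Suppose that for all $A,B\in\cE$
there are only finitely many $C\in\cE$ with $A\subset C\subset B$. Then
$\cE$ is the set of oriented edges of a tree $\Sigma$ in which $A^*$ is the
reverse of $A$, and $A\supseteq B$ if and only if some reduced edge path
begins with $A$ and ends with $B$. A group of permutations of the set that
preserves $\cE$ acts on $\Sigma$.
\end{thm}

If $A\subsetneq C\subsetneq B$ are cuts, then $C$ crosses the cut
$A\cup B^*$: the corners are $A$, $B^*$, $C\smallsetminus A$ and
$B\smallsetminus C$. So by Lemma \ref{crossing}(iii) the family $\cE$ of
optimal cuts satisfies the finiteness hypothesis, and we obtain a $G$-tree
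$\Sigma$. It need not be locally finite.

\begin{lemma}\label{free}
$F$ acts freely on $\Sigma$.
\end{lemma}

\begin{proof}
A nontrivial $\gamma\in F$ translates along an axis in $T$, with attracting
end $\gamma^+$ and repelling end $\gamma^-$. Its positive powers converge to
$\gamma^+$ uniformly on compact subsets of
$\p T\smallsetminus\{\gamma^-\}$. Since there is a third end, $\gamma^+$ is
not isolated. Choose $A\in\cE$ containing $\gamma^+$ but not $\gamma^-$.
Then $\gamma^nA\subsetneq A$ for some $n>0$. So
$A,\gamma^nA,\gamma^{2n}A,\dots$ are distinct edges along a ray in $\Sigma$,
and $\gamma$ fixes no point of $\Sigma$.
\end{proof}

\begin{lemma}\label{nu}
There is a $G$-equivariant injection $\nu$ from $\p T$ to the set of
vertices and ends of $\Sigma$ such that an edge $A\in\cE$ points towards
$\nu(x)$ if and only if $x\in A$. Its image contains every end and every
vertex of infinite valence.
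\end{lemma}

\begin{proof}
An end $x\in\p T$ orients each edge of $\Sigma$, by selecting whichever of
$A,A^*$ contains $x$. Two edges that point away from each other are disjoint
cuts, so they are not both selected. Hence all selected edges point towards
a unique vertex or end $\nu(x)$. The map $\nu$ is equivariant, and it is
injective because $\cE$ separates any two ends of $T$.

The edges along a ray in $\Sigma$ form a decreasing sequence of nonempty
compact sets, and a point of their intersection maps to the end of the ray.
If $v$ has infinite valence, any finitely many edges pointing into $v$ have
nonempty intersection, since they all contain the cut given by some other
edge pointing out of $v$. By compactness there is a point common to all
edges pointing into $v$, and it maps to $v$.
\end{proof}

\begin{prop}\label{tree}
There is a locally finite $G$-tree $T'$ on which $F$ acts freely, together
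with a $G$-equivariant homeomorphism $\p T\to\p T'$.
\end{prop}

\begin{proof}
Label the $G$-orbits of unoriented edges of $\Sigma$ by distinct nonnegative
integers. By Corollary \ref{finite} and Lemma \ref{free}, only finitely many
edges at a given vertex have a given label. Replace each vertex $v$ in the
image of $\nu$ by a ray $R_v=\{v\}\times[0,\infty)$, and reattach each edge
at $v$ with label $k$ to the point $(v,k)$. The result is a tree $T'$. It is
locally finite, since all vertices of infinite valence have been replaced.
The group $G$ acts on $T'$, with $g(v,t)=(gv,t)$. Collapsing the rays $R_v$
is an equivariant map $T'\to\Sigma$, so $F$ acts freely on $T'$.

The ends of $T'$ are the ends of $\Sigma$ together with the ends of the rays
$R_v$. By Lemma \ref{nu} we may therefore regard $\nu$ as an equivariant
bijection $\p T\to\p T'$. The sides of an old edge $A$ pull back to $A$ and
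$A^*$. One side of a new edge $\{v\}\times[k,k+1]$ pulls back to the union
of the finitely many cuts that point out of $v$ and have label at most $k$,
and the other side pulls back to its complement. All these sets are clopen.
So $\nu$ is a continuous bijection of compact Hausdorff spaces, hence a
homeomorphism.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $X$ and $T$ again denote the original graph and its universal cover, and
let $\nu\from\p T\to\p T'$ be the homeomorphism from Proposition \ref{tree}.
Put $Y=T'/F$. This is a locally finite graph with universal cover $T'$ and
deck group $F$. The group $G/F$ acts on $Y$ by automorphisms, and composing
with $H\to G/F$ gives an action $\rho$ of $H$.

By Proposition \ref{dictionary}(iii) there is a proper homotopy equivalence
$f\from X\to Y$ with a lift that induces $\nu$. Let $h$ represent an element
of $H$, and let $g\in G$ be induced by a lift of $h$. Then $\rho(h)f$ and
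$fh$ have lifts inducing $g\nu$ and $\nu g$ respectively. These are equal,
so $\rho(h)f$ and $fh$ are properly homotopic by Proposition
\ref{dictionary}(ii).
\end{proof}

\end{document}
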